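\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ncna}{\F_{\bar A,\bar C}[X]}
\newcommand{\cna}{\F_{\bar A,C}[X]}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\title{Quasipolynomial Hitting Sets for\\ Nonassociative Circuits of Any Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

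\begin{abstract}
We study black-box polynomial identity testing for circuits whose multiplication is
nonassociative, with or without commutativity. For circuits of size $s$ and product depth
$\Delta$ that compute $n$-variate polynomials of degree $d$, Mukhopadhyay, Ramya and
Shastri \cite{MRS25} constructed hitting sets of size $(nsd)^{O(\Delta)}$ over algebras of
dimension $\Theta(d^3)$. For general circuits this size is exponential in $d$. We prove the
following.
\begin{itemize}
\item Nonassociative circuits of \emph{arbitrary depth} have explicit hitting sets of size
$(nsd)^{O(\log d)}$, over a fixed algebra of dimension at most $2d^2$, in every
characteristic. Unambiguous circuits over the usual polynomial ring have hitting sets of
the same size.
\item In characteristic zero, $(nsd)^{O(\kappa)}$ queries to algebras of polynomial
dimension suffice whenever the polynomial has a monomial of Strahler number at most
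$\kappa$. For constant $\kappa$ this is a deterministic polynomial-time test.
\item The least dimension of an algebra with no identity of degree at most $d$ is
$\Theta(d)$ (in the commutative case, provided the characteristic is not two). Moreover, a
random algebra of dimension $s+1$ tests circuits of size $s$, whatever their degree.
\end{itemize}
\end{abstract}

\section{Introduction}

Polynomial identity testing (PIT) is the problem of deciding whether an arithmetic circuit
computes the zero polynomial. A white-box algorithm may inspect the circuit, whereas a
black-box algorithm may only evaluate it. A deterministic black-box test is thus a
\emph{hitting set}: a list of points that contains a non-root of every nonzero polynomial in
the class. Random points form a hitting set \cite{DL78,Zip79,Sch80}, but finding one
explicitly for general circuits is a basic open problem. Much of the progress has come from
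models in which multiplication obeys fewer laws, so that monomials have fewer ways to cancel.

Without commutativity, the black box is queried on matrices, and the Amitsur--Levitzki
theorem yields a randomized test \cite{AL50,BW05}. For noncommutative algebraic branching
programs (ABPs), Raz and Shpilka \cite{RS05} gave a polynomial-time white-box test, and
Forbes and Shpilka \cite{FS13} gave quasipolynomial hitting sets. Saptharishi and Tengse
\cite{ST18} extended the latter to circuits whose parse trees all have one shape. In 2026,
hitting points of polynomial dimension were found for noncommutative formulas and ABPs
\cite{OAI26,BLM26,Lu26}. These results do not cover general circuits, which need not have
small ABPs \cite{Nis91}.

Without associativity, general circuits become tractable. Let $X=\{x_1,\dots,x_n\}$. We write
$\cna$ for the commutative nonassociative polynomial algebra and $\ncna$ for the
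noncommutative one. Exponential circuit lower bounds are known in this setting
\cite{HWY10,FLOS21}. White-box PIT is in polynomial time, by Arvind, Datta, Mukhopadhyay and
Raja \cite{ADMR17} for $\ncna$ and by Mukhopadhyay, Ramya and Shastri \cite{MRS25} for $\cna$.

The paper \cite{MRS25} also began the study of the black-box problem, and it is the work
closest to ours. It constructs algebras of dimension $d(d+1)^2+1$ with no identity of degree
at most $d$, and over them hitting sets of size $(nsd)^{O(\Delta)}$ for product depth
$\Delta$. To our knowledge, neither bound has been improved since. That paper ends with two
questions. The first asks for a depth reduction for unambiguous circuits, which would give
quasipolynomial hitting sets at every depth. The second asks for the least dimension of an
algebra without identities of degree at most $d$.

Our main result, Theorem~\ref{thm:main}, gives the quasipolynomial hitting sets at every
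depth, and needs no depth reduction. We also answer the second question up to a constant
factor.

\subsection{Our Results}

Throughout, $d\ge2$. Unless we say otherwise, each result holds for both $\ncna$ and $\cna$,
and in the second case the algebras that we query are commutative.

\subsubsection{Black-box randomized nonassociative PIT (Section~\ref{sec:rand})}

We begin with a nonassociative Amitsur--Levitzki theorem of the optimal order.

\begin{theorem}\label{thm:dim}
Let $\F$ be any field, with $\chr\F\ne2$ in the commutative case. There is an explicit unital
algebra of dimension $O(d)$, with structure constants in $\{0,1\}$, for which no nonzero
polynomial of degree at most $d$, in any number of variables, is an identity. Every algebra
with this property has dimension at least $d-1$.
\end{theorem}

By the Polynomial Identity Lemma, a random point of this algebra with coordinates from a
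finite set $S\subseteq\F$ is a root of such a polynomial with probability at most $d/|S|$.
The construction embeds a monomial, viewed as a tree, in an expander of bounded degree. Each
leaf then needs to carry only a constant amount of routing information.

A circuit of size $s$ can have degree exponential in $s$. If the algebra is also chosen at
random, its dimension need not depend on the degree at all.

\begin{theorem}\label{thm:degfree}
Let $f\ne0$ have a circuit of size $s$, and let $S\subseteq\F$ be finite. Define a product on
$\F^s$ by drawing its structure constants independently from $S$ (subject to symmetry in the
commutative case), and adjoin a unit. For independent uniform $b_1,\dots,b_n\in S^s$,
\[ \Pr[f(b_1,\dots,b_n)=0]\le 2^{s+1}/|S|. \]
\end{theorem}

This follows from an argument of Seidl for tree automata \cite{Sei90,MW15}. For associative
noncommutative circuits of exponential degree, tests of polynomial dimension are known only
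in special cases \cite{AJMR19,LS26}.

\subsubsection{Black-box deterministic PIT at every depth (Sections~\ref{sec:red} and~\ref{sec:iso})}

In the next two theorems the characteristic is arbitrary. The field must have at least as
many elements as the stated size bound; a smaller field is replaced by an extension.

\begin{theorem}[Main theorem]\label{thm:main}
There is an explicit unital algebra $\mathbb I_d$ of dimension at most $2d^2$, and a set
$H\subseteq(\mathbb I_d)^n$ of size $(nsd)^{O(\log d)}$, with the following property. Every
nonzero nonassociative polynomial of degree at most $d$ that has a circuit of size at most
$s$, of any depth, is nonzero at some point of $H$. The set $H$ can be constructed
deterministically in time $(nsd)^{O(\log d)}$.
\end{theorem}

A circuit of product depth $\Delta$ has degree at most $2^\Delta$. Up to the constant in the
exponent, Theorem~\ref{thm:main} is therefore never worse than the bound $(nsd)^{O(\Delta)}$,
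and it is exponentially better when $\Delta$ is comparable to $d$. It also covers commutative
circuits in characteristic two, where the anticommutator algebra of \cite{MRS25} satisfies
the identity $x\cdot x=0$.

As in \cite{MRS25}, we first reduce to \emph{unambiguous} circuits over the usual polynomial
ring. In these circuits each monomial is produced by only one bracketing. The main work is to
hit them without any assumption on depth.

\begin{theorem}\label{thm:unamb}
In time $(nsd)^{O(\log d)}$ one can construct a hitting set in $\F^n$, of size
$(nsd)^{O(\log d)}$, for polynomials of degree at most $d$ in $\F[z_1,\dots,z_n]$ computed by
unambiguous circuits of size at most $s$. The same set works for weakly unambiguous circuits
(Definition~\ref{def:unamb}).
\end{theorem}

The proof uses a lexicographic sequence of weight functions, following the basis isolation
method of Agrawal, Gurjar, Korwar and Saxena \cite{AGKS15}. In \cite{MRS25}, one weight
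function is spent on each level of depth. We spend one on each doubling of the degree. To do
so, we follow two kinds of pieces of the minimum-weight monomials: subtrees, and paths
together with the subtrees that hang from them. A subtree acts as a vector in $\F^s$ and a
path acts as an $s\times s$ matrix. This forces the pieces to have few distinct weights,
\emph{for every weight function} (Lemma~\ref{lem:few}). A piece of degree at most $2K$ splits
into boundedly many pieces of degree at most $K$, so $O(\log d)$ rounds suffice.

The splitting is the classical one from depth reduction \cite{Bre74,VSBR83}. It is applied
only to monomials, in the analysis, so we never have to preserve the unambiguity of a
circuit. Unlike \cite{ST18}, we do not need the parse trees to share a shape. The idea of
studying only the minimum-weight objects that survive each round comes from Fenner, Gurjar
and Thierauf \cite{FGT16}.

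\subsubsection{Polynomial time for bounded Strahler number (Section~\ref{sec:str})}

The \emph{Strahler number} $\str(m)$ of a monomial is the height of the largest complete
binary tree that is a minor of its tree; see \cite{ELS14}. It is at most $\log_2\deg m$, and
it can be $1$ for arbitrarily deep trees. If the algebra may change between queries, this
parameter can replace $\log d$ in the exponent.

\begin{theorem}\label{thm:str}
Let $\chr\F=0$ and $1\le\kappa\le\log_2d$. In time $(nsd)^{O(\kappa)}$ one can list pairs
$(\mathbb A,a)$, with $\mathbb A$ a unital algebra of dimension $\poly(n,s,d)$ and
$a\in\mathbb A^n$, such that the following holds. If $f$ has degree at most $d$, has a circuit
of size at most $s$, and contains at least one monomial of Strahler number at most $\kappa$,
then $f(a)\ne0$ for some pair in the list.
\end{theorem}

For constant $\kappa$ the test takes polynomial time. This includes nonassociative skew
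circuits of any depth, in which every product gate has an input gate as a child. The proof
alternates the recent ABP hitting points with rank extractors, using one extractor for each
value of the Strahler number. Theorems~\ref{thm:main} and~\ref{thm:unamb} do not depend on
those recent results.

\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes notation and collects the tools. Section~\ref{sec:rand} proves
Theorems~\ref{thm:dim} and~\ref{thm:degfree}. Section~\ref{sec:det} contains the deterministic
tests, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}[Nonassociative polynomials]
A \emph{monomial} is a rooted full binary tree whose leaves are labelled by variables. Its
degree is its number of leaves, so it is at least one. Children are ordered in $\ncna$ and
unordered in $\cna$. The product $uu'$ joins $u$ and $u'$ under a new root. A polynomial $f$
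is a linear combination of monomials and $1$, and $f_m$ denotes its coefficient of $m$.

A \emph{subtree} of $m$ consists of a node and all its descendants. A node is a \emph{square}
if its two children carry equal monomials, and $\sq(m)$ is the number of such nodes. The
\emph{content} $[m]\in\N^n$ counts the occurrences of each variable in $m$. Finally,
$\str(x_i)=0$, and $\str(uu')$ is $\max(\str u,\str u')$ if these two numbers differ and
$\str(u)+1$ otherwise.
\end{defn}

\begin{defn}[Algebras]
An \emph{algebra} is an $\F$-vector space $A$ with a bilinear product. We write
$A^\sharp=\F1\oplus A$ for $A$ with a unit adjoined, and $A^+$ for $A$ with the product
$(a,b)\mapsto ab+ba$. A polynomial is an \emph{identity} of an algebra if it vanishes under
every substitution from that algebra.
\end{defn}

We always evaluate in an algebra $A^\sharp$ at points of $A^n$. The coordinate of $1$ in the
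result is then the constant term of $f$. So a nonzero constant term is always detected, and in
proofs about nonassociative polynomials we assume that $f$ has constant term zero.

\begin{defn}[Circuits]
In a \emph{circuit}, input gates are variables or scalars, sum gates compute linear
combinations of their children, and product gates have two children. The \emph{size} is the
number of gates. Only the degree of the output polynomial will be restricted.
\end{defn}

\begin{defn}[Unambiguous circuits]\label{def:unamb}
Let $\Psi$ be a circuit computing $g\in\F[Z]$. Its \emph{lift} is the polynomial $\tilde g$
that the same circuit computes in $\F_{\bar A,C}[Z]$. Replacing each monomial $m$ of
$\tilde g$ by $z^{[m]}$ gives $g$. We call $\Psi$ \emph{weakly unambiguous} if distinct
monomials of $\tilde g$ have distinct contents.
\end{defn}

In \cite{MRS25}, a circuit is \emph{unambiguous} if any two of its reduced parse trees that
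compute the same monomial of $\F[Z]$ are isomorphic. (A reduced parse tree retains only the
products and the variables of a parse tree.) Every monomial of the lift is a reduced parse
tree, so unambiguous circuits are weakly unambiguous.

We use the following known results.

\begin{lemma}[Polynomial Identity Lemma \cite{DL78,Zip79,Sch80}]\label{lem:sz}
A nonzero polynomial of degree at most $D$ in $\F[Z]$ vanishes at a uniform point with
coordinates in a finite set $S\subseteq\F$ with probability at most $D/|S|$.
\end{lemma}

\begin{theorem}[Friedman and Pippenger \cite{FP87}]\label{thm:fp}
Suppose that in a nonempty graph every set $Y$ of at most $2k-2$ vertices has at least
$(\delta+1)|Y|$ neighbours. Then the graph contains every tree with at most $k$ vertices and
maximum degree at most $\delta$.
\end{theorem}

A noncommutative ABP is a directed acyclic graph, with a source and a sink, whose edges are
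labelled by affine forms. It computes the sum, over all paths from source to sink, of the
ordered product of the labels.

\begin{theorem}[{\cite[Theorem~1.1]{Lu26}; see also \cite{OAI26,BLM26}}]\label{thm:abp}
Given $q$ and $S$, one can compute in time $\poly(q,S)$ integer matrices $T_1,\dots,T_q$, of
order $\poly(q,S)$, such that $g(T_1,\dots,T_q)\ne0$ for every nonzero polynomial $g$ in $q$
noncommuting variables that is computed, over a field of characteristic zero, by an ABP with
at most $S$ vertices.
\end{theorem}

The next two lemmas are standard, and we include their short proofs.

\begin{lemma}[Separating weights, cf.\ \cite{KS01}]\label{lem:sep}
Let $p>\max(d,nk^2)$ be prime. For $0\le\alpha<p$ put $w_\alpha(x_i)=\alpha^{i-1}\bmod p$, and
extend $w_\alpha$ additively to $\N^n$. For any $k$ or fewer distinct vectors in
$\{0,\dots,d\}^n$, some $w_\alpha$ takes distinct values on them.
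\end{lemma}
\begin{proof}
For $e\ne e'$, the polynomial $\sum_i(e_i-e'_i)\alpha^{i-1}$ is nonzero modulo $p$ and has fewer
than $n$ roots. So all pairs together exclude fewer than $nk^2$ values of $\alpha$.
\end{proof}

\begin{lemma}[Rank extractor \cite{GR08}]\label{lem:gr}
Let $E\subseteq\F^M$ be a subspace of dimension at most $r$. The $r\times M$ matrix
$(\alpha^{jl})_{j,l}$ is injective on $E$ for all but at most $Mr^2$ values of $\alpha$.
\end{lemma}
\begin{proof}
Choose a basis of $E$ whose last nonzero coordinates are at positions $l_1<\dots<l_e$. Applying
the first $e$ rows to this basis gives a matrix whose $(j,i)$ entry has degree $jl_i$ in
$\alpha$. By the rearrangement inequality, the diagonal is the unique term of highest degree in
its determinant. So the determinant is nonzero and has degree at most $Mr^2$.
\end{proof}

\subsection{A structural lemma about coefficient vectors}

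Fix a nonassociative circuit with $s$ gates. For a monomial $m$, let $v_m\in\F^s$ list the
coefficients of $m$ at all the gates. These vectors underlie the white-box tests of
\cite{RS05,ADMR17,MRS25}. The following lemma says that they are computed by a weighted tree
automaton, a viewpoint taken from \cite{FLOS21}.

\begin{lemma}\label{lem:bil}
There is a bilinear map $\gamma:\F^s\times\F^s\to\F^s$ with the following properties, where
$\beta(a,b)=\gamma(a,b)+\gamma(b,a)$.
\begin{enumerate}
\item Over $\ncna$, we have $v_{uu'}=\gamma(v_u,v_{u'})$.
\item Over $\cna$, we have $v_{uu'}=\beta(v_u,v_{u'})$ for $u\ne u'$, and
$v_{uu}=\gamma(v_u,v_u)$. In particular $\beta(v_u,v_u)=2v_{uu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\gamma(a,b)_g$ for the gates $g$ in topological order. At an input gate it is $0$. At a
sum gate it is the corresponding linear combination of the values at the children. At a gate
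$g=g_1\times g_2$, where $g_i$ has constant term $c_i$, put
\[ \gamma(a,b)_g=a_{g_1}b_{g_2}+c_1\gamma(a,b)_{g_2}+c_2\gamma(a,b)_{g_1}. \]
Both statements follow by induction on $g$. Indeed, a product gate obtains $uu'$ either from
one child, multiplied by the constant term of the other, or as $u$ from $g_1$ times $u'$ from
$g_2$. In the commutative case with $u\ne u'$, it also obtains $uu'$ as $u'$ from $g_1$ times
$u$ from $g_2$.
\end{proof}

\begin{observation}\label{obs:span}
Suppose $v_u\in\Span\{v_t:t\in P\}$ and $v_{u'}\in\Span\{v_{t'}:t'\in P'\}$, where $P=P'$ if
$u=u'$. Then $v_{uu'}\in\Span\{v_{tt'}:t\in P,\ t'\in P'\}$.
\end{observation}
\begin{proof}
Except for a commutative square, this is immediate from bilinearity and Lemma~\ref{lem:bil}.
For a commutative square with $v_u=\sum_t\alpha_tv_t$, we have
$v_{uu}=\sum_t\alpha_t^2v_{tt}+\sum_{\{t,t'\}}\alpha_t\alpha_{t'}v_{tt'}$, where the second sum
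is over unordered pairs of distinct monomials.
\end{proof}

\section{Randomized Black-box PIT for Nonassociative Circuits}\label{sec:rand}

\subsection{Algebras of linear dimension}

We need a graph $G$ with $O(d)$ vertices and maximum degree $\delta=O(1)$ that contains every
tree with at most $d$ vertices and maximum degree at most $3$. Start from an explicit
bounded-degree expander \cite{GG81} on $N=O(d)$ vertices, $N\ge20d$, in which every set $Y$ of
at most $N/2$ vertices has at least $c|Y|$ neighbours outside $Y$. Join all vertices at
distance at most $\rho$, where $\rho$ is a constant with $(1+c)^\rho\ge5$. Every set $Y$ of at
most $2d$ vertices now has at least $4|Y|$ neighbours, so Theorem~\ref{thm:fp} applies. Number
the neighbours of each vertex $y$ as $y_1,y_2,\dots$.

\paragraph{The algebra $U_d$.}
An \emph{instruction} is either a pair $(j,\sigma)\in[\delta]\times\{\Lt,\Rt\}$ or the symbol
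$\top$. The basis of $U_d$ consists of an element $o$ and all triples $(y,\sigma,\pi)$, where
$y$ is a vertex of $G$, $\sigma\in\{\Lt,\Rt\}$, and $\pi$ is an instruction. The nonzero
products of basis elements are
\[
(y,\Lt,\pi)\cdot(y,\Rt,(j,\sigma))=(y_j,\sigma,\pi)\quad\text{if $y_j$ exists},\qquad
(y,\Lt,\pi)\cdot(y,\Rt,\top)=o.
\]
So the instruction of the right factor is executed, and that of the left factor is passed on.
The dimension is $O(d)$.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We use $U_d^\sharp$ in the noncommutative case and $(U_d^+)^\sharp$ in the commutative case. Let
$m$ be a monomial of $f$. In the commutative case, order its children arbitrarily. The internal
nodes of $m$ form a tree of maximum degree at most $3$, and we fix an embedding $\iota$ of this
tree in $G$.

Give each internal node $t$ an instruction $I(t)$. The root gets $\top$. Any other internal
node $t$, with parent $t^*$, gets $(j,\sigma)$, where $\iota(t^*)=\iota(t)_j$ and $t$ is the
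child of $t^*$ on side $\sigma$. Next define $\pi(t)$ for all nodes, from the top down. Put
$\pi(\text{root})=\top$. A left child inherits $\pi(t)=\pi(t^*)$, and a right child gets
$\pi(t)=I(t^*)$. Finally set
\[ E_{\text{root}}=o,\qquad E_t=(\iota(t^*),\ \text{side of }t,\ \pi(t))\quad\text{for all other }t. \]
Since $\iota$ is injective, the $E_t$ are distinct basis elements, and $E_tE_{t'}=0$ in $U_d$
unless $t$ and $t'$ are the left and right children of one node $t^*$. In that case the
multiplication rule gives $E_tE_{t'}=E_{t^*}$.

Let $a_i$ be the sum of $E_t$ over the leaves $t$ labelled $x_i$. By induction on degree, every
monomial $m'$ satisfies
\[ m'(a)=\epsilon_{m'}\sum_{t:\ \text{the subtree at $t$ is }m'}E_t, \]
where $\epsilon_{m'}=1$ in $U_d$ and $\epsilon_{m'}=2^{\sq(m')}$ in $U_d^+$. Hence the
coordinate of $o$ in $f(a)$ is $\epsilon_mf_m\ne0$.

For the lower bound we use an alternating polynomial, as is usual for identities of
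finite-dimensional algebras \cite{GZ05}. Consider
\[ \sum_{\tau\in S_{k+1}}\operatorname{sgn}(\tau)\,
\bigl(\cdots((x_0x_{\tau(1)})x_{\tau(2)})\cdots\bigr)x_{\tau(k+1)}. \]
Its monomials are distinct, even up to commutativity, so it is a nonzero polynomial of degree
$k+2$. It is multilinear and alternating in $k+1$ arguments, so it vanishes on every algebra of
dimension $k$. An algebra of dimension $k$ with no identity of degree at most $d$ thus has
$k+2>d$.
\end{proof}

\subsection{Circuits of unbounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:degfree}]
Choose a set $M$ of monomials that is maximal subject to two conditions: it is closed under
taking subtrees, and the vectors $v_t$, $t\in M$, are linearly independent. Then $|M|\le s$.
Let $V$ be the span of these vectors. By maximality, $V$ contains every $v_{x_i}$ and every
$v_{tt'}$ with $t,t'\in M$. By Observation~\ref{obs:span} and induction, it contains every
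$v_m$. As $f\ne0$, the output coordinate does not vanish on $V$. So $f_m\ne0$ for some $m\in M$.

Index $|M|$ of the basis vectors of $\F^s$ by $M$. Set $e_te_{t'}=e_{tt'}$ when $tt'\in M$, and
let all other products be zero. Put $b_i=e_{x_i}$ if $x_i\in M$, and $b_i=0$ otherwise. Then
$f(b)=\sum_{m\in M}f_me_m\ne0$.

It follows that some coordinate of $f(b)$ is a nonzero polynomial in the structure constants
and the coordinates of the $b_i$. Its degree is at most $2\deg f-1<2^{s+1}$, and
Lemma~\ref{lem:sz} finishes the proof.
\end{proof}

\section{Deterministic Black-box PIT for Nonassociative Circuits}\label{sec:det}

\subsection{Reduction to unambiguous circuits}\label{sec:red}

The reduction records the position of each leaf in a new variable, as in \cite{FS13,MRS25}. We
use positions in a preorder traversal. This saves a factor of $d$ in the dimension, and it
adapts to characteristic two.

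\paragraph{The algebra $\mathbb I_d$.}
Let $A$ have basis $e_{a,b}$ for $1\le a\le b\le2d-1$. Its nonzero basis products are:
\begin{align}
e_{a+1,c}\cdot e_{c+1,b}&=e_{a,b} &&(a<c<b),\text{ in all cases};\label{eq:r1}\\
e_{c+1,b}\cdot e_{a+1,c}&=e_{a,b} &&(a<c<b),\text{ in the commutative case};\label{eq:r2}\\
e_{a+1,b}\cdot e_{a+1,b}&=e_{a,b} &&(a<b),\text{ in the commutative case if }\chr\F=2.\label{eq:r3}
\end{align}
Put $\mathbb I_d=A^\sharp$, which has dimension $2d^2-d+1$. Take new variables
$Z=\{z_{i,p}:i\in[n],\ p\in[2d-1]\}$ and let
\[ Z_i=\sum_pz_{i,p}\,e_{p,p}. \]
We regard $Z_i$ as an element of $\F_{\bar A,C}[Z]\otimes\mathbb I_d$. Its coordinates therefore
commute but do not associate.

A \emph{drawing} of a monomial $m$ is an ordered tree, defined as follows. In the
noncommutative case, the only drawing is $m$ itself. In the commutative case, a variable is its
own drawing. A drawing of $uu'$ is a binary root above a drawing of $u$ and a drawing of $u'$,
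in either order, with one exception: in characteristic two, a drawing of a square $uu$ is a
\emph{unary} root above a drawing of $u$. A drawing determines $m$, and all drawings of $m$ have
the same number $\ell(m)\le2\deg m-1$ of nodes.

Given a drawing $\tau$, number its nodes $a,a+1,\dots$ in preorder. Replace each leaf $x_i$ with
number $p$ by $z_{i,p}$, and read binary nodes as products and unary nodes as squarings. This
gives a monomial $\tau_a$ of $\F_{\bar A,C}[Z]$. For example, the ordered trees $(x_1x_2)x_3$
and $x_1(x_2x_3)$, with $a=1$, give $(z_{1,3}z_{2,4})z_{3,5}$ and $z_{1,2}(z_{2,4}z_{3,5})$.

\begin{claim}\label{cl:entry}
Let $m_{a,b}$ be the coordinate of $e_{a,b}$ in $m(Z_1,\dots,Z_n)$. If $b-a+1>\ell(m)$, then
$m_{a,b}=0$. If $b-a+1=\ell(m)$, then $m_{a,b}=\epsilon_m\sum_\tau\tau_a$, where $\tau$ ranges
over the drawings of $m$ and $\epsilon_m$ is a nonzero scalar.
\end{claim}
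\begin{proof}
We use induction, with $\epsilon_m=2^{\sq(m)}$ in the commutative case when $\chr\F\ne2$, and
$\epsilon_m=1$ otherwise. The claim is clear for a variable. For $m=uu'$, rules
\eqref{eq:r1}--\eqref{eq:r3}, where they apply, contribute to $m_{a,b}$ the three terms
\[ \sum_cu_{a+1,c}\,u'_{c+1,b},\qquad \sum_cu_{c+1,b}\,u'_{a+1,c},\qquad u_{a+1,b}\,u'_{a+1,b}. \]
Assume $b-a+1\ge\ell(m)$.

Suppose first that the drawings of $m$ have a binary root, so $\ell(m)=1+\ell(u)+\ell(u')$. The
third term vanishes, because $b-a>\ell(u)$. A nonzero summand of the first term needs
$c-a\le\ell(u)$ and $b-c\le\ell(u')$. This forces equality in both, and $b-a+1=\ell(m)$. The
first term then lists the drawings with $u$ on the left. Likewise, the second term lists those
with $u$ on the right. If $u=u'$ the two lists coincide, which accounts for the factor $2$.

It remains to treat a commutative square $m=uu$ in characteristic two, where
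$\ell(m)=1+\ell(u)$. The first two terms are equal and cancel. The third is zero if
$b-a>\ell(u)$. Otherwise it equals $(\sum_\tau\tau_{a+1})^2=\sum_\tau\tau_{a+1}^2$, summed over
the drawings of $u$, as required.
\end{proof}

\begin{claim}\label{cl:decode}
The content of $\tau_1$ determines the drawing $\tau$.
\end{claim}
\begin{proof}
For a node $t$, let $\eta(t)$ be the number of unary nodes strictly above it. A leaf $t$ with
label $x_i$ and number $p$ contributes $z_{i,p}$ with exponent $2^{\eta(t)}$. So the content
gives the position, the label and the value of $\eta$ for every leaf. The last node in preorder
is a leaf, so we also know the number of nodes.

Scan the positions from last to first, keeping a stack of the maximal subtrees read so far,
together with $\eta$ at their roots. A leaf is pushed on the stack. At an internal position,
let $t$ be the root of the top subtree, and $t'$ the root of the next one if it exists. If the
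current node is binary, its children are $t$ and $t'$, and $\eta(t)=\eta(t')$. If it is unary,
its child is $t$. In that case either $t'$ does not exist, or $t'$ is the right child of a
proper ancestor of the current node, and then $\eta(t)>\eta(t')$. We can thus tell which case
holds and update the stack. At the end the stack contains $\tau$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $f\ne0$ be a nonassociative polynomial of degree at most $d$, with constant term zero and a
circuit of size $s$. Evaluate $f(Z_1,\dots,Z_n)$ in $\F[Z]\otimes\mathbb I_d$. Some coordinate
of the result is a nonzero polynomial $g\in\F[Z]$ of degree at most $d$ that has a weakly
unambiguous circuit of size $O(sd^4)$.
\end{lemma}
\begin{proof}
Let $L$ be the maximum of $\ell(m)$ over the monomials of $f$, and let $g$ be the coordinate of
$e_{1,L}$. Simulate the circuit for $f$ coordinate by coordinate. Each gate is replaced by
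$O((\dim\mathbb I_d)^2)=O(d^4)$ gates, and we obtain a circuit for $g$. Its lift is the same
coordinate computed in $\F_{\bar A,C}[Z]\otimes\mathbb I_d$. By Claim~\ref{cl:entry}, this is
\[ \tilde g=\sum_{m:\ \ell(m)=L}f_m\,\epsilon_m\sum_{\tau\text{ a drawing of }m}\tau_1. \]
By Claim~\ref{cl:decode}, all the terms have distinct contents. Hence the circuit is weakly
unambiguous and $g\ne0$. Each $\tau_1$ has the same degree as the monomial that $\tau$ draws, so
$\deg g\le d$.
\end{proof}

\subsection{Hitting sets for unambiguous circuits of any depth}\label{sec:iso}

Throughout this subsection, $f\in\cna$ is nonzero, has constant term zero and degree at most
$d$, and is computed by a circuit with $s$ gates. We make no assumption of unambiguity until the
end. Our goal is a weight function under which all the lightest monomials of $f$ have the same
content.

\begin{defn}[Spines]
A \emph{spine} is a possibly empty sequence $c=(u_1,\dots,u_k)$ of monomials. Its degree and
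content are the sums of those of the $u_i$. For a monomial $u$, put
\[ c\langle u\rangle=(\cdots((uu_1)u_2)\cdots)u_k. \]
The spine $c$ \emph{occurs} in $m$ if $m$ has a subtree $c\langle u\rangle$ in which none of the
$k$ displayed products is a square.
\end{defn}

If $c$ occurs in $m$, then so does every block of consecutive entries of $c$. Define linear maps
on $\F^s$ by $L_u(a)=\beta(a,v_u)$ and $L_c=L_{u_k}\circ\dots\circ L_{u_1}$. Lemma~\ref{lem:bil}
gives
\begin{equation}\label{eq:spine}
L_c\,v_u=2^{e}\,v_{c\langle u\rangle},
\end{equation}
where $e$ is the number of squares among the $k$ products. In an occurrence, $e=0$. Squares are
excluded from occurrences so that the argument also works in characteristic two.

A \emph{weight function} assigns to each variable a vector in $\N^j$, for some fixed $j$. It
extends additively to contents, monomials and spines. Weights are compared lexicographically, and
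this order is compatible with addition. Let $S(w)$ be the set of monomials of $f$ of minimum
weight under $w$.

\begin{lemma}\label{lem:few}
For every weight function $w$, the subtrees of the members of $S(w)$ have at most $s$ distinct
weights. The spines occurring in the members of $S(w)$ have at most $s^2$ distinct weights.
\end{lemma}
\begin{proof}
Call a monomial $u$ \emph{redundant} if $v_u\in\Span\{v_t:w(t)<w(u)\}$, where $t$ ranges over all
monomials. No $m\in S(w)$ is redundant: the output coordinate is nonzero in $v_m$ and zero in
$v_t$ for every lighter $t$.

If $u$ is redundant, then so is every product $uu'$. To see this, apply
Observation~\ref{obs:span} with $P=\{t:w(t)<w(u)\}$, taking $P'=\{u'\}$ if $u'\ne u$ and $P'=P$
otherwise. All the resulting monomials $tt'$ are lighter than $uu'$. It follows that no subtree of
a member of $S(w)$ is redundant.

Now take non-redundant monomials of pairwise distinct weights. Their vectors are linearly
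independent, since the heaviest monomial in a dependency would be redundant. So there are at most
$s$ of them, which proves the first statement.

Next, let $c$ occur in a member of $S(w)$, through the subtree $c\langle u\rangle$. Suppose that
$L_c=\sum_{c'}\alpha_{c'}L_{c'}$ for spines $c'$ lighter than $c$. By \eqref{eq:spine},
\[ v_{c\langle u\rangle}=L_cv_u=\sum_{c'}\alpha_{c'}L_{c'}v_u
\in\Span\{v_{c'\langle u\rangle}:w(c')<w(c)\}. \]
Then $c\langle u\rangle$ is redundant, a contradiction. As before, occurring spines of pairwise
distinct weights therefore have linearly independent maps $L_c$. These maps lie in a space of
dimension $s^2$.
\end{proof}

By a \emph{piece} of a set $S$ of monomials, we mean a subtree of a member of $S$ or a spine
occurring in a member of $S$.

\begin{lemma}\label{lem:double}
Let $K\ge1$. Suppose that among the pieces of $S$ of degree at most $K$, the subtrees have at most
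$s$ contents and the spines have at most $s^2$ contents. Then the pieces of $S$ of degree at most
$2K$ have at most $5s^8$ contents.
\end{lemma}
\begin{proof}
Let $u$ be a subtree with $K<\deg u\le2K$. Starting at its root, move to a child of degree greater
than $K$ for as long as there is one. We stop at a subtree $t=t_1t_2$ with $\deg t>K$ and
$\deg t_1,\deg t_2\le K$. The siblings passed on the way form a spine $c$ with
$u=c\langle t\rangle$ and $\deg c=\deg u-\deg t<K$. Every product along this spine has one factor
of degree greater than $K$ and one of degree less than $K$. So none of them is a square, and $c$ is
a piece of $S$. The content $[u]=[c]+[t_1]+[t_2]$ thus takes at most $s^4$ values. Altogether,
subtrees of degree at most $2K$ have at most $s^4+s\le2s^4$ contents.

Let $c=(u_1,\dots,u_k)$ be an occurring spine with $K<\deg c\le2K$. Take the least $i$ for which
$(u_1,\dots,u_i)$ has degree greater than $K$. Then $(u_1,\dots,u_{i-1})$ and $(u_{i+1},\dots,u_k)$
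are occurring spines of degree at most $K$, and $u_i$ is a subtree of degree at most $2K$. So $[c]$
takes at most $s^2\cdot2s^4\cdot s^2$ values. The total is at most $2s^4+2s^8+s^2\le5s^8$.
\end{proof}

\begin{theorem}[Isolation]\label{thm:iso}
In time $(nsd)^{O(\log d)}$ one can construct a set $W$ of functions $X\to\N$, depending only on
$n,s,d$, with the following property. For every $f$ as above, there is a $w\in W$ such that all
members of $S(w)$ have the same content. Both $|W|$ and all the weights are at most
$(nsd)^{O(\log d)}$.
\end{theorem}
\begin{proof}
Let $h=\lceil\log_2d\rceil$. Fix a prime $p=\poly(n,s,d)$ as in Lemma~\ref{lem:sep}, for $k=5s^8$.
Put $w_0(x_i)=i$. We choose $w_1,\dots,w_h$ from the family of that lemma. Write
$w^j=(w_0,\dots,w_j)$ and $S_j=S(w^j)$. Since the order is lexicographic, $S_{j+1}\subseteq S_j$. We
maintain the following invariant.
\begin{quote}
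$(\mathrm I_j)$\quad Two pieces of $S_j$ of degree at most $2^j$ that have the same $w^j$-weight
have the same content.
\end{quote}
A piece of degree at most one has content zero or a unit vector, so $(\mathrm I_0)$ holds.

Assume $(\mathrm I_j)$. By Lemma~\ref{lem:few} applied to $w^j$, the hypothesis of
Lemma~\ref{lem:double} holds for $S=S_j$ and $K=2^j$. So the pieces of $S_j$ of degree at most
$2^{j+1}$ have at most $5s^8$ contents, all in $\{0,\dots,d\}^n$. Choose $w_{j+1}$ to separate these
contents. Every piece of $S_{j+1}$ is a piece of $S_j$, so $(\mathrm I_{j+1})$ holds.

The members of $S_h$ are themselves pieces of degree at most $d\le2^h$, and they have equal weight.
By $(\mathrm I_h)$ they have equal content.

To obtain integer weights, let $B=dp$ and $w=\sum_{j=0}^hB^{h-j}w_j$. On monomials of degree at
most $d$, every $w_j$ is less than $B$. Hence $w$ orders these monomials exactly as $w^h$ does, and
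$S(w)=S_h$. Let $W$ consist of the functions $w$ arising from all $p^h$ choices of
$(w_1,\dots,w_h)$. Under each of them, monomials of degree at most $d$ have weight less than
$B^{h+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unamb}]
Let $g\ne0$ be computed by a weakly unambiguous circuit, with lift $\tilde g$. If $g$ has a nonzero
constant term, it is nonzero at the origin. Assume that it does not. The monomials of $\tilde g$
correspond bijectively to those of $g$, so $\deg\tilde g\le d$. Apply Theorem~\ref{thm:iso} to
$\tilde g$. For some $w\in W$, all monomials of minimum weight have the same content, and by weak
unambiguity there is only one such monomial. Therefore
\[ g\bigl(t^{w(z_1)},\dots,t^{w(z_n)}\bigr) \]
is a nonzero univariate polynomial of degree less than $B^{h+1}$. The hitting set consists of the
origin and the points $(t^{w(z_1)},\dots,t^{w(z_n)})$, where $w\in W$ and $t$ ranges over $B^{h+1}$
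fixed elements of $\F$. It has at most $p^hB^{h+1}+1=(nsd)^{O(\log d)}$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the hitting set of Theorem~\ref{thm:unamb} for $n(2d-1)$ variables, size $O(sd^4)$ and degree
$d$. For each of its points $\zeta$, put the tuple $(Z_1(\zeta),\dots,Z_n(\zeta))$ in $H$. A nonzero
constant term of $f$ is detected at every such tuple. If the constant term is zero, let $g$ be the
polynomial from Lemma~\ref{lem:red}. Then $g(\zeta)$ is a coordinate of
$f(Z_1(\zeta),\dots,Z_n(\zeta))$, and it is nonzero for some $\zeta$.
\end{proof}

\subsection{Polynomials with a monomial of small Strahler number}\label{sec:str}

We now assume $\chr\F=0$ and prove Theorem~\ref{thm:str}. A monomial of Strahler number $k$ can be
read as a word whose letters are monomials of smaller Strahler number. Theorem~\ref{thm:abp} handles
the words. A rank extractor, with a fresh seed at each level as in \cite{FS13}, keeps the alphabet
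small.

\paragraph{An algebra that describes $f$.}
Let $\mathcal B=\F^s\otimes\Span(t,\dots,t^d)$, of dimension $r=sd$. Its product is
$(at^i)(bt^j)=\gamma(a,b)t^{i+j}$, taken to be zero if $i+j>d$. In the commutative case we use
$\beta$ in place of $\gamma$. For an \emph{ordered} monomial $m$, let $b_m\in\mathcal B$ be its value
under $x_i\mapsto v_{x_i}t$. Let $\lambda$ be the functional that reads the output coordinate and
sets $t=1$. Define
\[ f^*=\sum_m\lambda(b_m)\,m\in\ncna. \]
In the noncommutative case, $f^*=f$ by Lemma~\ref{lem:bil}.

In the commutative case, the same lemma gives $\lambda(b_m)=2^{\sq(\bar m)}f_{\bar m}$, where
$\bar m$ is the unordered tree of $m$. For any algebra $A$, induction shows that the value of
$\bar m$ in $A^+$ is $2^{\sq(\bar m)}$ times the sum of the values in $A$ of its distinct orderings.
So the value of $f$ in $A^+$ equals that of $f^*$ in $A$.

In both cases $f^*$ has a monomial of Strahler number at most $\kappa$. It suffices to find $A$ and
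$a\in A^n$ with $f^*(a)\ne0$, and then to query $A^\sharp$ or $(A^+)^\sharp$.

\paragraph{The query algebras.}
Take the alphabet of triples $(\sigma,i,j)$ with $\sigma\in\{\Lt,\Rt\}$, $0\le i<\kappa$ and
$j\in[r]$. Let $T_{(\sigma,i,j)}$ be the matrices of Theorem~\ref{thm:abp} for this alphabet and
$S=2r+2$, and let $N$ be their order. Put
\[ A=A_0\oplus\dots\oplus A_\kappa,\qquad A_0=\F^n,\qquad A_k=\F^{N\times N}\quad(k\ge1). \]
The product depends on linear maps $C_i:A_i\to\F^r$ for $0\le i<\kappa$. For $a\in A_i$, write
$T_\sigma(a)=\sum_jC_i(a)_j\,T_{(\sigma,i,j)}$. For $a\in A_i$ and $a'\in A_{i'}$, define
\[
a*a'=\begin{cases}
T_\Lt(a)\,T_\Rt(a')\in A_{i+1}&\text{if }i=i'<\kappa,\\
a\,T_\Rt(a')\in A_i&\text{if }i>i',\\
a'\,T_\Lt(a)\in A_{i'}&\text{if }i<i',\\
0&\text{if }i=i'=\kappa,
\end{cases}
\]
where juxtaposition is matrix multiplication. Substitute for $x_i$ the $i$-th unit vector of $A_0$,
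and let $a_m$ be the value of $m$. If $\str(m)=k\le\kappa$, then $a_m$ lies in $A_k$ and depends only
on $C_0,\dots,C_{k-1}$. If $\str(m)>\kappa$, then $a_m=0$.

Each $C_i$ is one of the matrices of Lemma~\ref{lem:gr}, with $\alpha\in\{1,\dots,Mr^2+1\}$ and
$M=\max(n,N^2)$. We list all $(Mr^2+1)^\kappa=(nsd)^{O(\kappa)}$ choices. All structure constants are
integers of polynomial bit length.

\begin{proof}[Proof of Theorem~\ref{thm:str}]
For a linear functional $\mu$ on $\mathcal B$, set
\[
V_k=\Span\{b_m:\str m=k\},\qquad
Y_k(\mu)=\sum_{\str m=k}\mu(b_m)\,a_m,\qquad
y_{k,j}=\sum_{\str m=k}C_k(a_m)_j\,b_m.
\]
The sums are finite, since $b_m=0$ when $\deg m>d$. We choose $C_0,C_1,\dots$ in turn so that:
\begin{itemize}
\item[$(\mathrm a_k)$] $Y_k(\mu)\ne0$ whenever $\mu$ does not vanish on $V_k$, for $0\le k\le\kappa$;
\item[$(\mathrm b_k)$] the vectors $y_{k,1},\dots,y_{k,r}$ span $V_k$, for $0\le k<\kappa$.
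\end{itemize}
Statement $(\mathrm a_0)$ holds because the $a_{x_i}$ are linearly independent.

Assume $(\mathrm a_k)$, with $k<\kappa$. The image of the linear map $Y_k$ has dimension at most $r$.
By Lemma~\ref{lem:gr}, we can choose $C_k$ to be injective on this image. If $\mu$ vanishes on all
the $y_{k,j}$, then $C_k(Y_k(\mu))=0$. Hence $Y_k(\mu)=0$, and $\mu$ vanishes on $V_k$. As the
$y_{k,j}$ lie in $V_k$, this proves $(\mathrm b_k)$.

Now let $k\ge1$, and assume $(\mathrm b_i)$ for all $i<k$. Every monomial of Strahler number $k$
arises in exactly one way by the following process. Start with a product of two monomials of
Strahler number $k-1$, and then multiply repeatedly, on the left or on the right, by monomials of
Strahler number less than $k$. Accordingly, consider the words
\[ \omega=(\Lt,k-1,j)\,(\Rt,k-1,j')\,(\sigma_1,i_1,j_1)\cdots(\sigma_l,i_l,j_l),
\qquad l\ge0,\quad i_1,\dots,i_l<k. \]
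Define $y_\omega\in\mathcal B$ by starting with $y_{k-1,j}\,y_{k-1,j'}$ and multiplying by
$y_{i_e,j_e}$ on side $\sigma_e$, for $e=1,\dots,l$. Let $g_\mu=\sum_\omega\mu(y_\omega)\,\omega$, an
associative noncommutative polynomial. Expanding the definition of $*$ and using multilinearity gives
\[ Y_k(\mu)=g_\mu(T). \]

The polynomial $g_\mu$ has an ABP with $2r+2$ vertices: a source, a sink, and two copies of the
standard basis of $\mathcal B$. Edges from the source to the first copy read the first letter and
load $y_{k-1,j}$. Edges from the first copy to the second read the second letter and multiply by
$y_{k-1,j'}$. Edges inside the second copy read the remaining letters and perform their
multiplications. They form no cycle, because multiplication raises the degree in $t$. Constant edges
from the second copy to the sink apply $\mu$.

By the statements $(\mathrm b_i)$ and multilinearity, the vectors $y_\omega$ span $V_k$. So if $\mu$
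does not vanish on $V_k$, then $g_\mu\ne0$, and Theorem~\ref{thm:abp} gives $g_\mu(T)\ne0$. This
proves $(\mathrm a_k)$.

Finally, $f^*$ has a monomial of some Strahler number $k\le\kappa$, so $\lambda$ does not vanish on
$V_k$. The component of $f^*(a)$ in $A_k$ is $Y_k(\lambda)$, which is nonzero by $(\mathrm a_k)$.
\end{proof}

\section{Discussion}\label{sec:disc}

We leave the following questions open.
\begin{enumerate}
\item \emph{Polynomial time for all circuits.} Our bound for general nonassociative circuits is
quasipolynomial. Can it be made polynomial? Theorem~\ref{thm:str} does this for bounded Strahler
number, but gains nothing when all monomials are complete binary trees. A polynomial bound in
Theorem~\ref{thm:unamb} would in particular cover read-once oblivious ABPs in every variable order.
\item \emph{Depth reduction.} Theorem~\ref{thm:main} gives the consequence for which \cite{MRS25}
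sought a depth reduction of unambiguous circuits. We do not decide whether that depth reduction
exists.
\item \emph{The remaining gaps in dimension.} We have not determined the constant in
Theorem~\ref{thm:dim}. For commutative algebras over large fields of characteristic two, our bounds
are $d-1$ and $2d^2$, the latter from Lemma~\ref{lem:red}. We also do not know whether explicit
quasipolynomial hitting sets can be placed in an algebra of dimension $O(d)$.
\end{enumerate}

\end{document}
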